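\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\NC}{\textsf{NC}}
\newcommand{\RNC}{\textsf{RNC}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Table}{\textsc{Table}}
\newcommand{\Split}{\textsc{Split}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algo}{Algorithm}

\title{A Short Proof that Planar Graph Perfect Matching is in NC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much machinery does it take to find a perfect matching of a planar graph in \NC? The problem was solved in 2017, by Anari and Vazirani and independently by Sankowski. Their algorithms, and a later simplification, construct many edge-disjoint even walks and then manage the tight odd sets that block these walks.

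We give a proof that needs neither step. The algorithm is a single recursion on factor-critical graphs. It puts weight zero on a spanning tree and distinct weights on the other edges, computes the minimum weight of a matching missing each vertex, and uses these numbers to cut the edge set in two at a threshold. Apart from standard parallel primitives, the proof relies only on Kasteleyn's theorem and on the fact that planar graphs are sparse.
\end{abstract}

\section{Introduction}

How hard is it to find a perfect matching of a planar graph in parallel? Counting perfect matchings in such a graph reduces to a determinant, by a theorem of Kasteleyn \cite{Kas67}, and is therefore in \NC{} \cite{Csa76, Vaz89}. Finding one is a different matter, because edges that belong to perfect matchings separately need not belong to one together.

For general graphs, the search problem is in \RNC{} \cite{KUW86, MVV87}. It is also in quasi-\NC{} \cite{ST17}, following the bipartite result of \cite{FGT16}. For bipartite planar graphs, \NC{} algorithms were given by Miller and Naor \cite{MN95} and by Mahajan and Varadarajan \cite{MV00}. Very recently Chatterjee, Ghosh, Gurjar, Raj, and Thierauf \cite{CGGRT26} placed all of bipartite matching in \NC. These bipartite algorithms do not have to deal with odd sets, which are the main obstacle in the non-bipartite planar case.

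That case was settled by Anari and Vazirani \cite{AV20a} and by Sankowski \cite{San18}. Anari and Vazirani later reduced search to weighted decision in all graphs \cite{AV20b}, which also simplified their planar algorithm. The purpose of this paper is to give a considerably simpler proof of the planar theorem.

\begin{theorem}[\cite{AV20a, San18}]\label{thm:main}
Given a planar graph, one can decide in \NC{} whether it has a perfect matching and, if it does, construct one.
\end{theorem}

In Section~\ref{sec:extensions} we extend the proof to minimum weight perfect matching with polynomially bounded weights and to graphs of bounded genus.

\section{Overview and Technical Ideas}

\subsection{Earlier algorithms and the cost of odd sets}

The three earlier algorithms share a plan that goes back to \cite{MV00}. After removing most vertices of degree two, they find many edge-disjoint even closed walks and give each a nonzero alternating weight. Each walk then has an edge that is used by no minimum weight perfect matching, or an edge inside a tight odd set. Deleting edges of the first kind and shrinking the sets makes the graph smaller.

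The odd sets must be found. In \cite{AV20a} this is done with parallel Gomory--Hu trees and a parallel uncrossing procedure, while \cite{San18, AV20b} use a description of blossoms due to Cygan, Gabow, and Sankowski \cite{CGS15}. The sets must also be expanded again, and the matching inside a set depends on the vertex that is matched to the outside. To avoid waiting for this information, \cite{AV20a, AV20b} run an inner loop that grows a balanced odd set. Sankowski recurses on a separator of the blossom tree, solves inside and outside simultaneously, and then repairs the result with a parallel algorithm for alternating paths.

\subsection{Removing the dependence between inside and outside}

We ask the recursion for more. Adding one vertex makes the input \emph{factor-critical}, meaning that the deletion of any vertex leaves a graph with a perfect matching. For such a graph we compute one of these matchings for \emph{every} vertex.

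Suppose that $F$ is a set of edges whose components are factor-critical and whose contraction leaves a factor-critical graph. We solve the components and the contracted graph at the same time. Whichever vertex of a component turns out to be matched to the outside, the right matching for the inside is already available. The subproblems share no edges, so the total work stays polynomial.

Edge weights supply many such sets $F$. Given weights $w$, let $\pi(v)$ be the minimum weight of a matching that misses only $v$, and put $c(uv)=w(uv)+\pi(u)+\pi(v)$. Then $F=\{e: c(e)\le t\}$ works for every $t$. This fact is due to Gabow \cite{Gab12} and to Cygan, Gabow, and Sankowski \cite{CGS15}; see also \cite{GS13}. We prove it from scratch in Section~\ref{sec:flat}.

\subsection{Making progress without even walks}

It remains to choose $w$ so that some threshold $t$ splits the graph evenly enough. This can fail only if $c$ is constant on almost the whole graph. Wherever $c$ is constant, $w$ has the form $w(uv)=y(u)+y(v)$.

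So let $w$ be zero on a spanning tree, and positive and distinct on the other edges. If the equation $w(uv)=y(u)+y(v)$ holds on most of the tree, then the tree falls into a few pieces, on each of which $|y|$ is constant. Between two pieces, at most two edges can satisfy the equation, since the weights are distinct. By planarity few pairs of pieces are adjacent. Hence the equation fails on many edges.

Weights that vanish on a spanning tree have been used for isolation in bipartite planar graphs \cite{Kor09}, and the equation $w(uv)=y(u)+y(v)$ underlies Sankowski's analysis of even walks. To our knowledge, the counting argument just sketched and the recursion at a single threshold are new.

\section{Preliminaries}

Graphs may have parallel edges but no loops. For $F\subseteq E(H)$, the \emph{components of $F$} are the connected components of the graph $(V(H),F)$, including isolated vertices. The graph $H/F$ is obtained by contracting each of them to a vertex and deleting loops; the remaining edges keep their names and weights. We freely use \NC{} algorithms for connected components, spanning trees, and numbering the vertices along a path \cite{JaJ92}.

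\subsection{Factor-critical graphs}

A matching is \emph{near-perfect} if it misses exactly one vertex. A graph is \emph{factor-critical} if every vertex is missed by some near-perfect matching. A \emph{table} for such a graph lists one of these matchings for each vertex.

A factor-critical graph has an odd number of vertices. It is connected, since otherwise a component would be both odd (delete a vertex inside it) and even (delete a vertex outside it). Unless it is a single vertex, all its degrees are at least two, since deleting the only neighbor of a vertex would isolate that vertex.

The following is the usual expansion of blossoms \cite{Edm65}.

\begin{lemma}\label{lem:lift}
If $H/F$ and all components of $F$ are factor-critical, then so is $H$. A table for $H$ can be computed in \NC{} from tables for these graphs.
\end{lemma}

\begin{proof}
Given $v$, take the matching $N$ of $H/F$ that misses the component containing $v$. Each component $K$ has exactly one vertex that is either $v$ or an endpoint of an edge of $N$. Add to $N$ the matching of $K$ that misses this vertex. Do this for all $v$ and $K$ in parallel.
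\end{proof}

\subsection{Apex graphs}

An \emph{apex graph} is a graph with a marked vertex whose deletion leaves a planar graph. Subgraphs and contractions of apex graphs are apex graphs: mark the image of the marked vertex, or any vertex if the marked one was deleted.

We need two facts about them. First, a simple planar graph on $k-1$ vertices has at most $3(k-1)$ edges, so
\begin{equation}\label{eq:sparse}
\text{an apex graph on $k$ vertices has at most $4(k-1)$ pairs of adjacent vertices.}
\end{equation}
The second is a direct consequence of Kasteleyn's theorem, derived in Section~\ref{sec:oracle}.

\begin{lemma}\label{lem:oracle}
Let $H$ be an apex graph with nonnegative integer edge weights $w$, given in unary. Let $\pi(v)$ be the minimum weight of a perfect matching of $H-v$, or $\infty$ if there is none. All the numbers $\pi(v)$ can be computed in \NC.
\end{lemma}

\subsection{Threads}

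Call a vertex of degree at least three a \emph{branch vertex}. We measure the size of a factor-critical graph $H$ by
\[
\tau(H)=\frac12\sum_{v:\ \deg v\ge 3}\deg v .
\]
If $\tau(H)=0$, then $H$ is a single vertex or an odd cycle. Otherwise the edges of $H$ are partitioned into \emph{threads}. A thread is a path of one or more edges whose ends are branch vertices, possibly equal, and whose interior vertices have degree two. Each thread has two ends, so there are $\tau(H)$ threads.

Since $d\le 3(d-2)$ for $d\ge3$, a factor-critical graph with $n>1$ vertices and $m$ edges satisfies
\begin{equation}\label{eq:threads}
\tau(H)\le \frac32\sum_{v}(\deg v-2)=3(m-n).
\end{equation}

\section{Main Algorithm}

\subsection{Divide-and-conquer procedure}

The recursion rests on the following lemma, proved in Section~\ref{sec:split}.

\begin{lemma}\label{lem:split}
There is an \NC{} procedure \Split{} that takes a factor-critical apex graph $H$ with $\tau(H)>0$ and returns a set $F\subseteq E(H)$ with the following property. The graph $H/F$ and all components of $F$ are factor-critical, and each has size at most $\frac{53}{54}\tau(H)$.
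\end{lemma}

\begin{algo}\label{alg:table}
$\Table(H)$, for a factor-critical apex graph $H$.
\begin{enumerate}
\item If $H$ is a single vertex or an odd cycle, return its unique table.
\item Let $F\leftarrow\Split(H)$.
\item In parallel, call \Table{} on $H/F$ and on every component of $F$.
\item Combine the results by Lemma~\ref{lem:lift} and return the table for $H$.
\end{enumerate}
\end{algo}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be planar. Form the apex graph $G^+$ by adding a marked vertex $r$ adjacent to all vertices of $G$. Applying Lemma~\ref{lem:oracle} with zero weights to $G^+-r$ tells us whether $G$ has a perfect matching. Suppose that it has one, $M$. Then $G^+$ is factor-critical: $M$ misses $r$, and replacing an edge $uv\in M$ by $ur$ gives a near-perfect matching that misses $v$. We run $\Table(G^+)$ and output the entry for $r$.

Correctness follows from Lemmas~\ref{lem:lift} and~\ref{lem:split}. The size $\tau$ is an integer, is at most $|E(G^+)|$ initially, and drops by a constant factor in each call. Hence the recursion has logarithmic depth. The graphs at any one depth have disjoint edge sets, so at most $|E(G^+)|$ of them make further calls, and each makes at most $|V(G^+)|+1$. Apart from these calls, every step is in \NC.
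\end{proof}

\subsection{Finding a balanced split}\label{sec:split}

\begin{algo}\label{alg:split}
$\Split(H)$.
\begin{enumerate}
\item Find a spanning tree $T$ of $H$. Give its edges weight $w=0$, and give the other edges the weights $1,2,3,\dots$ in any order.
\item Compute the numbers $\pi(v)$ of Lemma~\ref{lem:oracle}. For each edge $e=uv$, set
\begin{equation}\label{eq:c}
c(e)=w(e)+\pi(u)+\pi(v).
\end{equation}
\item For each value $t$ taken by $c$, let $F_t=\{e: c(e)\le t\}$. Return an $F_t$ that minimizes the largest size among $H/F_t$ and the components of $F_t$.
\end{enumerate}
\end{algo}

The point of \eqref{eq:c} is to make all vertices equally cheap to miss.

\begin{definition}
Edge weights are \emph{flat} on $H$ if every vertex of $H$ is missed by some minimum weight near-perfect matching. In particular, $H$ is then factor-critical.
\end{definition}

For a factor-critical graph $H$ and any $w$, the weights \eqref{eq:c} are flat. Indeed, a perfect matching $M$ of $H-v$ has
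\[
c(M)=w(M)-\pi(v)+\sum_{u}\pi(u),
\]
and the minimum of this over $M$ is $\sum_u\pi(u)$, whatever $v$ is.

The next lemma, proved in Section~\ref{sec:flat}, shows that every threshold gives a valid split.

\begin{lemma}\label{lem:threshold}
Let $c$ be flat on $H$, let $t$ be real, and let $F_t=\{e:c(e)\le t\}$. Then every component of $F_t$ is factor-critical, and $c$ is flat on $H/F_t$.
\end{lemma}

It follows that $c$ is constant on each thread. For if a vertex of degree two had edges $e,e'$ with $c(e)<c(e')$, it would have degree one in its component of $F_{c(e)}$, which is factor-critical. Call this constant the \emph{value} of the thread. In Section~\ref{sec:spread} we show that no value is too common.

\begin{lemma}\label{lem:spread}
Let $c$ be the weights computed by $\Split(H)$. For every $t$, at least $\tau(H)/27$ threads have a value different from $t$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
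The procedure is in \NC{} by Lemma~\ref{lem:oracle}, and the graphs it produces are factor-critical by Lemma~\ref{lem:threshold}. It remains to exhibit one threshold that meets the size bound.

Write $\tau=\tau(H)$ and let $s$ be a median of the values of the $\tau$ threads. By Lemma~\ref{lem:spread}, at least $\tau/54$ threads have value above $s$, or at least $\tau/54$ have value below $s$. In the first case let $t=s$. In the second let $t$ be the largest value below $s$. Call the threads in $F_t$ \emph{low} and the others \emph{high}. In both cases there are at least $\tau/54$ threads of each kind, and so at most $\frac{53}{54}\tau$ of each kind.

Twice the size of a graph is the number of edge-ends at its branch vertices. In a component of $F_t$, each such edge-end is an end of a low thread. In $H/F_t$, each such edge-end is an end of a high thread, because the interior vertices of high threads meet no edge of $F_t$ and keep degree two. Thus all these graphs have size at most $\frac{53}{54}\tau$.
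\end{proof}

\section{Flat Weights}\label{sec:flat}

We prove Lemma~\ref{lem:threshold} by contracting one odd cycle at a time, in the manner of Gabow's shrinking procedure \cite{Gab12}. These contractions occur only in the analysis.

\begin{lemma}\label{lem:cycle}
Let $c$ be flat on $H$ and let $e$ be an edge of minimum weight. Then $e$ lies on an odd cycle $C$ whose edges all have weight $c(e)$, and $c$ is flat on $H/C$.
\end{lemma}

\begin{proof}
Let $W$ be the minimum weight of a near-perfect matching, and call those of weight $W$ \emph{optimal}. Suppose that optimal matchings $M$ and $N$ miss distinct vertices. Then $M\sd N$ contains a path $P$ of even length joining these two vertices. The matchings $M\sd P$ and $N\sd P$ are near-perfect and their weights add up to $2W$, so both are optimal. We call this an \emph{exchange} along $P$.

\medskip\noindent\emph{The cycle.}
Let $e=uv$, and take optimal $M$ and $N$ missing $u$ and $v$, respectively. Neither contains $e$, so the path $P$ and the edge $e$ form an odd cycle $C$. The set $R=M\setminus P$ is a perfect matching of $H-V(C)$. For each vertex $x$ of $C$, let $C_x$ be the perfect matching of the path $C-x$. Since $R\cup C_x$ is near-perfect,
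\begin{equation}\label{eq:rotate}
c(C_x)\ge W-c(R).
\end{equation}
Equality holds for $x=u$, because $R\cup C_u=M$. By exchange it also holds for $x=v$, because $R\cup C_v=M\sd P$.

For any edge $f=xx'$ of $C$, the sets $C_x$, $C_{x'}$ and $\{f\}$ partition the edges of $C$. Therefore
\[
c(f)=c(C)-c(C_x)-c(C_{x'})\le c(C)-c(C_u)-c(C_v)=c(e).
\]
As $e$ has minimum weight, $c(f)=c(e)$. Consequently all the $C_x$ have the same weight, and \eqref{eq:rotate} is an equality for every $x$.

\medskip\noindent\emph{The contraction.}
Every near-perfect matching of $H/C$ extends, by a suitable $C_x$, to a near-perfect matching of $H$. So it has weight at least $c(R)$. The matching $R$ attains this bound and misses the contracted vertex.

Now let $z$ be a vertex outside $C$, and let $N'$ be an optimal matching missing $z$. In $R\sd N'$, the vertex $z$ and the vertices of $C$ have degree one, and all others have degree zero or two. Hence the component of $z$ is a path $Q$ that ends at a vertex $x$ of $C$ and contains no other vertex of $C$. This $Q$ is also the path from $z$ to $x$ in the symmetric difference of the optimal matchings $R\cup C_x$ and $N'$. By exchange, $(R\sd Q)\cup C_x$ is optimal. Thus $R\sd Q$ has weight $c(R)$, and it is a near-perfect matching of $H/C$ that misses $z$.
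\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:threshold}]
We use induction on $|V(H)|$. If $F_t$ is empty, there is nothing to prove. Otherwise Lemma~\ref{lem:cycle} gives an odd cycle $C\subseteq F_t$ such that $c$ is flat on $H/C$. Let $F'$ be the set of edges of $H/C$ of weight at most $t$. By induction, $c$ is flat on $(H/C)/F'=H/F_t$, and the components of $F'$ are factor-critical. These are the components of $F_t$, except that the component $K$ containing $C$ has become $K/C$. Since $C$ and $K/C$ are factor-critical, so is $K$, by Lemma~\ref{lem:lift}.
\end{proof}

\section{Remaining Ingredients}

\subsection{No value is too common}\label{sec:spread}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
Let $H$ have $n$ vertices and $m$ edges, and suppose that $j$ threads have a value different from $t$. Delete the edges and interior vertices of these threads. Let $H'$ be what remains of $H$, and let $T'$ be what remains of the spanning tree $T$. A thread has one more edge than it has interior vertices, so
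\[
|E(H')|-|V(H')|=m-n-j .
\]

Let $k$ be the number of trees in the forest $T'$. Since $T$ is connected and spanning, a thread has at most one edge outside $T$. Deleting a thread contained in $T$ splits one tree into two, and deleting any other thread only prunes pendant paths. Hence $k\le j+1$. As $T'$ has $|V(H')|-k$ edges, the number of edges of $H'$ outside $T'$ is
\begin{equation}\label{eq:nontree}
m-n-j+k .
\end{equation}

We now bound this number from above. Put $y(v)=t/2-\pi(v)$. Every edge $e=uv$ of $H'$ has $c(e)=t$, which by \eqref{eq:c} means
\[
w(e)=y(u)+y(v).
\]
The edges of $T'$ have weight zero, so $|y|$ is constant on each tree of $T'$. The other edges have distinct positive weights.
\begin{itemize}
\item If such an edge has both ends in a tree where $|y|=a$, its weight is $2a$. So each tree spans at most one of them.
\item If it joins trees where $|y|=a$ and $|y|=b$, its weight is $a+b$ or $|a-b|$. So each pair of trees is joined by at most two of them.
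\end{itemize}
By \eqref{eq:sparse} applied to the apex graph $H'/T'$, at most $4(k-1)$ pairs of trees are joined at all. Hence \eqref{eq:nontree} is at most $k+8(k-1)$, which gives
\[
m-n\le j+8(k-1)\le 9j .
\]
By \eqref{eq:threads}, $\tau(H)\le 27j$.
\end{proof}

\subsection{Computing minimum weights}\label{sec:oracle}

\begin{proof}[Proof of Lemma~\ref{lem:oracle}]
Write $\mu(J)$ for the minimum weight of a perfect matching of a graph $J$, or $\infty$ if there is none. Suppose first that $J$ is planar, and keep only one lightest edge from each class of parallel edges. Given an orientation of $J$, let $B$ be the matrix with $B_{uv}=-B_{vu}=X^{w(uv)}$ for each arc $(u,v)$ and with zeros elsewhere, where $X$ is an indeterminate. Kasteleyn's theorem \cite{Kas67} provides an orientation for which
\[
\det B=\Bigl(\sum_{M}X^{w(M)}\Bigr)^2,
\]
the sum being over the perfect matchings of $J$. Such an orientation can be found in \NC{} \cite{Vaz89}. The entries of $B$ have polynomially bounded degree, so $\det B$ can be computed in \NC{} \cite{BCP83}. It vanishes if $\mu(J)=\infty$, and otherwise its lowest term has degree $2\mu(J)$.

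Now let $r$ be the marked vertex of $H$. We have $\pi(r)=\mu(H-r)$. For $v\ne r$, the number $\pi(v)$ is the minimum of $w(e)+\mu(H-\{r,u,v\})$ over the edges $e=ru$ with $u\neq v$. All these graphs are planar and can be handled in parallel.
\end{proof}

\section{Extensions}\label{sec:extensions}

We now recover the two generalizations of Theorem~\ref{thm:main} given in \cite{AV20a}.

\begin{theorem}\label{thm:weighted}
Given a planar graph with a perfect matching and nonnegative integer edge weights in unary, a minimum weight perfect matching can be found in \NC.
\end{theorem}

\begin{proof}
Form $G^+$ as before, with weight zero on the new edges, and define flat weights $c$ on it by \eqref{eq:c}. They are integers in $[0,L]$ for a polynomially bounded $L$. On perfect matchings of $G$, the new weight differs from the old by a constant, so it suffices to minimize $c$.

For integers $-1\le s<t\le L$, let $H(s,t)$ be the spanning subgraph of $G^+/F_s$ formed by the edges with $c\le t$. By two applications of Lemma~\ref{lem:threshold}, its components are factor-critical. We compute tables for them recursively. If $t=s+1$, we use Algorithm~\ref{alg:table}. Otherwise let $p=\lfloor (s+t)/2\rfloor$. In a component of $H(s,t)$, the edges with $c\le p$ form components of $H(s,p)$, and contracting them leaves a component of $H(p,t)$. So we solve $H(s,p)$ and $H(p,t)$ in parallel and apply Lemma~\ref{lem:lift}. After $O(\log L)$ levels we have a table for $H(-1,L)=G^+$. Let $M$ be its entry for $r$.

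By construction, $M$ consists of one near-perfect matching from each component of each $H(t-1,t)$. Let $\kappa_t$ be the number of components of $F_t$. The graph $H(t-1,t)$ has $\kappa_{t-1}$ vertices and $\kappa_t$ components, so $M$ has $(\kappa_{t-1}-\kappa_t)/2$ edges with $c=t$. Therefore it has $(|V(G^+)|-\kappa_t)/2$ edges in $F_t$. No matching has more, since all components of $F_t$ are odd. Thus, among perfect matchings of $G$, the matching $M$ has the fewest edges with $c>t$, for every $t$. Summing over $t\ge0$ shows that $c(M)$ is minimum.
\end{proof}

\begin{theorem}\label{thm:genus}
For every fixed $g$, Theorems~\ref{thm:main} and~\ref{thm:weighted} hold for graphs of orientable genus at most $g$.
\end{theorem}

\begin{proof}
These graphs are closed under deletion and contraction, so we may use them in place of planar graphs in the definition of an apex graph. Two points need checking. First, by Euler's formula a simple graph of genus at most $g$ on $k$ vertices has at most $dk$ edges, with $d=3+6g$. This replaces the factor $4$ in \eqref{eq:sparse} by $d+1$, and the constant $27$ by $3(2d+3)$. Second, Lemma~\ref{lem:oracle} needs the polynomial $\sum_M X^{w(M)}$. Given an embedding, this is a linear combination of $4^g$ Pfaffians \cite{GL99} and can be computed in \NC{} \cite{MV00}. The embedding can be found in logarithmic space \cite{EK14}.
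\end{proof}

\section{Discussion}

Any minor-closed class other than the class of all graphs is sparse \cite{Mad67}. For every such class, our proof therefore reduces finding a perfect matching to computing minimum weights. The reduction of \cite{AV20b} needs no sparsity. Is there an equally simple choice of weights for which Lemma~\ref{lem:spread} holds in all graphs, with a polylogarithmic factor in place of $27$?

Our algorithm uses $O(\log n)$ rounds of determinant computations, and the weights in each round depend on the previous one. For bipartite planar graphs the problem is known to be in $\NC^2$ \cite{MN95}. Can the non-bipartite case be solved with a constant number of rounds?

\end{document}
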